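# Asymptotically Optimal Preference Elicitation For Borda Count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study winner determination with next-best queries, as formulated by Shah and Yu [2026]. Each voter has a hidden ranking of $m$ candidates, and a query reveals the next candidate in one voter's ranking. An algorithm must continue until the winners are certain. Its competitive ratio compares its number of queries with the smallest number that would have sufficed in hindsight. For Borda count, the best ratio of a deterministic algorithm was known only to lie between $3$ and $O(\sqrt m)$.

We show that this ratio is $\Theta(\log m/\log\log m)$. Our first main result is an algorithm that attains it, and our second is a matching lower bound. The algorithm applies to every positional scoring rule at the price of a factor $\rho$ that can be read off the scoring vector. Finally, we show that $\rho$ determines the competitive ratio of every convex scoring rule up to a logarithmic factor. This identifies the convex rules with a sublinear ratio, and shows that the harmonic rule is not among them.

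## 1 Introduction

Ranking many options takes effort, and much of that effort has no effect on the outcome. Consider a jury that must award a prize to one of several hundred nominees by Borda count. The chair could ask every juror for a full ranking. If all jurors have the same favorite, however, their first choices already decide the prize. The chair may therefore prefer to ask for one name at a time and stop once the result can no longer change.

The difficulty is deciding whom to ask. A juror who has not yet named a strong nominee may be about to name her, or may rank her near the bottom. In the second case, further questions to this juror could rule the nominee out, perhaps along with several others. The chair cannot tell the two cases apart in advance. How many more questions must the chair ask than someone who knew whom to ask?

Shah and Yu [2026] make this question precise through competitive analysis. They compare the number of queries an algorithm makes on a profile with the size of the smallest set of ranking prefixes that determines the winners of that profile. With $m$ candidates, reading every ranking gives a ratio of $O(m)$, and they ask which voting rules admit a sublinear ratio.

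They find the optimal ratio for plurality and $k$-approval, and show that it is linear for every Condorcet-consistent rule. For Borda count, they give an algorithm with ratio $O(\sqrt m)$ and prove a lower bound of $3$. These bounds leave open whether the cost of not knowing the profile is constant, polynomial in $m$, or something in between.

### 1.1 Our Results

We close this gap up to a constant factor: the optimal competitive ratio for Borda count is $\Theta(\log m/\log\log m)$. As in Shah and Yu [2026], algorithms are deterministic, the number of voters is unrestricted, and all tied winners must be found. We do not address randomized algorithms.

Our upper bound treats elicitation as a covering problem. A query counts against every candidate the voter has not yet named, and we must collect enough evidence against all the losers. Either a batch of our queries uses up a noticeable part of the optimal solution, which can happen only rarely, or the missing evidence shrinks by a factor of $\log^{\Omega(1)} m$. For an arbitrary positional scoring rule, the same algorithm has ratio $O(\rho\log m/\log\log m)$. Here $\rho$ is a parameter of the scoring vector that we call its *stretch*, and $\rho=1$ for Borda count. Theorem 4.1 gives the precise bound.

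Our lower bound hides one short certificate among many that look alike. The adversary waits until the algorithm has spent a constant fraction of the optimal cost, and then keeps only a group of certificates that the algorithm has neglected. It can do this $r$ times with $r^{O(r)}$ candidates. This is Theorem 5.1.

We also give a much simpler algorithm with ratio $O(\rho\log(2m/\rho))$, which is at most $2\lceil\log_2 m\rceil+4$ for Borda count (Theorem 6.1). For convex scoring rules we prove a lower bound of $\rho/2$ (Theorem 6.2). A family of convex rules therefore has a sublinear ratio if and only if $\rho=o(m)$.

## 2 Related Work

The closest work is that of Shah and Yu [2026], whose model we use unchanged. Competitive analysis of next-best queries was introduced for one-sided matching by Hosseini et al. [2021] and developed further by Peters [2022]. The stopping condition is based on the necessary winners of Konczak and Lang [2005]. Unlike work on the communication complexity of voting [Conitzer and Sandholm 2005], these papers judge an algorithm separately on each profile.

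Fagin et al. [2003] study a similar problem for databases, in which sorted lists are read from the top until the best object is certain. Their guarantee grows with the number of lists, which corresponds to our number of voters. Our guarantees do not depend on that number.

Our techniques draw on the literature on covering. One step of our main algorithm is a threshold version of the greedy algorithm for submodular cover [Wolsey 1982]. The algorithm of Section 6.1 uses the multiplicative updates of online covering [Alon et al. 2009; Buchbinder and Naor 2009]. Megow and Schlöter [2023] also recast a query problem as covering with unknown coefficients, in a stochastic setting. A screening round that shrinks the input to a selection round appears in Cai and Xue [2023]. They screen candidates, whereas we screen guesses of the winning score.

## 3 Preliminaries

### 3.1 Model

There are $n$ voters and $m\ge2$ candidates. Voter $i$ ranks candidate $a$ in position $\pi_i(a)\in[m]$. A *positional scoring rule* is given by $s_1\ge\dots\ge s_m$ with $s_1>s_m$, and its winners are the candidates that maximize $\sum_i s_{\pi_i(a)}$. Borda count has $s_j=m-j$.

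The $j$-th query to a voter reveals her $j$-th candidate. A collection of revealed prefixes is a *certificate* if all profiles that extend it have the same set of winners. We write $\mathrm{OPT}$ for the smallest total length of a certificate for the true profile.

An algorithm chooses each query as a function of the earlier answers and may stop only when it holds a certificate. Its *competitive ratio* is the supremum, over all $n$ and all profiles, of its number of queries divided by $\mathrm{OPT}$. Only queries are counted.

For $x\in\mathbb R^n_{\ge0}$ and $S\subseteq[n]$, let $x(S)=\sum_{i\in S}x_i$ and $|x|=x([n])$. Let $t_+=\max\{t,0\}$, applied coordinatewise to vectors.

### 3.2 Losses

It is convenient to count the points that a candidate fails to receive.

**Definition 3.1.** For $0\le d\le m-1$, let
$$c(d)=\frac{s_1-s_{d+1}}{\max_{1\le j\le m-1}\,(s_1-s_{j+1})/j}.$$
Let $k\ge 1$ be the least index with $c(k)=c(m-1)$. The *stretch* of the rule is
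$$\rho=\max_{1\le d\le k}\frac{d}{1+c(d-1)}.$$

The function $c$ is nondecreasing, $0\le c(d)\le d$, and $1\le\rho\le k$. Borda count has $c(d)=d$ and $\rho=1$, while $k$-approval has $\rho=k$.

The *loss* of candidate $a$ at voter $i$ is $\ell_i(a)=c(\pi_i(a)-1)$, and her total loss is $L(a)=\sum_i\ell_i(a)$. The winners are the candidates whose total loss equals $L^*=\min_aL(a)$.

### 3.3 Heights

Our algorithms measure progress in units of loss. To *open voter $i$ to height $x_i\ge0$* is to query her until her number of answers $d$ satisfies $c(d)>x_i$ or $d=k$. The algorithms maintain a vector $x$ of heights that only increases, and keep every voter open to her current height. Define
$$F_a(x)=\sum_i\min\{\ell_i(a),x_i\},\qquad S_a(x)=\{i:\ell_i(a)>x_i\}.$$
As $x$ increases, $F_a(x)$ grows and $S_a(x)$ shrinks. We have $F_a(x)\le L(a)$, with equality exactly when $S_a(x)=\varnothing$. Call $x$ *decisive* if $F_a(x)\ge L^*$ for every $a$.

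**Lemma 3.2.** *Opening the voters to heights $x$ takes at most $\rho(1+x_i)$ queries to each voter $i$. The answers determine every $F_a(x)$, every $S_a(x)$, and whether $x$ is decisive. If $x$ is decisive, the answers form a certificate.*

The next lemma contains everything that our upper bounds use about $\mathrm{OPT}$. Its first two inequalities were observed for concave rules by Shah and Yu [2026].

**Lemma 3.3.** *We have $n\le2\,\mathrm{OPT}$ and $L^*\le\mathrm{OPT}$. Moreover, there is a decisive vector $z$ with $|z|\le2\,\mathrm{OPT}$.*

Both lemmas are proved in Appendix A. We fix such a vector $z$ and call it the *benchmark*. It is used only in the analysis.

## 4 General Upper Bound

**Theorem 4.1.** *Let $\lambda=\max\{2,\lceil(\log_2m)^{1/4}\rceil\}$ and $J=\lceil\log_\lambda m\rceil$. Every positional scoring rule with stretch $\rho$ admits an algorithm with competitive ratio at most*
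$$\rho\,\bigl(64(J+\lambda^3)+18\bigr)=O\!\left(\rho\,\frac{\log m}{\log\log m}\right).$$

To see the idea, suppose that we know $L^*$ and a budget $B\ge|z|$. We want to eliminate the total shortfall of the values $F_a(x)$ below $L^*$. We first raise every voter who reduces this shortfall unusually quickly. After that, no small part of the benchmark can account for much of the shortfall. We then spend $B$ more units in small steps, each chosen by an optimization problem. If these steps overlap little with the benchmark, the unused part of the benchmark is a good solution to every one of these problems. Our steps then do at least as well as it would have.

The remaining obstacle is that $L^*$ is unknown. There are $J$ relevant guesses, and treating them separately would cost another factor of $J$. We instead treat all guesses together, observe which ones fail to improve, and repeat on the lowest few of those.

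Shah and Yu [2026] also track the best score that each candidate could still have. Their $O(\sqrt m)$ algorithm tests the plausible winners one at a time. Our algorithm values a query by its effect on all plausible winners together.

Theorem 4.1 also improves their bound for *concave* rules, whose gaps $s_j-s_{j+1}$ are nondecreasing. If $\gamma=(s_1-s_2)/(s_1-s_m)>0$, such a rule has $c(d)\ge d\gamma(m-1)$ and $\gamma(m-1)\le 1$, so $\rho\le1/(\gamma(m-1))$. We obtain the ratio $O((\gamma m)^{-1}\log m/\log\log m)$ in place of their $O((\gamma m)^{-4/3}m^{2/3})$.

### 4.1 Proof of Theorem 4.1

Fix an integer budget $B\ge n$, and call it *sufficient* if $B\ge2\,\mathrm{OPT}$. By Lemma 3.3, a sufficient budget satisfies $|z|\le B$ and $L^*\le B$. Define the *deficit* at a threshold $T$ and the *unused benchmark* by
$$\Phi_T(x)=\sum_a\bigl(T-F_a(x)\bigr)_+,\qquad R(x)=|(z-x)_+|.$$
Both are nonincreasing in $x$. The deficit is continuous and nondecreasing in $T$, and $\Phi_0(x)=0$.

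Our basic subroutine reduces several deficits at once.

**Construction 4.2 (Contraction).** The input is a nonempty set $Q\subseteq[J]$ and thresholds $T_j\in[0,B]$ with $\Phi_{T_j}(x)\le B\lambda^j$ for each $j\in Q$. Let
$$\omega(t)=\sum_{j\in Q:\,T_j>t}\lambda^{-j},\qquad g_i(x)=\sum_{a:\,i\in S_a(x)}\omega(F_a(x)),\qquad \psi_T(t)=\sum_{j\in Q}\lambda^{-j}\bigl(\min\{T_j,T\}-t\bigr)_+ .$$

1. For each voter $i$ in turn, increase $x_i$ by $1$ as long as $g_i(x)>|Q|$.
2. Record $u_a=F_a(x)$ for every candidate $a$. Then increase every height by $1$.
3. Repeat the following $B$ times. Among all $T\in[0,B]$ and $y\in\mathbb R^n_{\ge0}$ that satisfy
$$|y|\le B\qquad\text{and}\qquad\sum_a\psi_T\bigl(u_a+y(S_a(x))\bigr)\le\frac{B|Q|}{\lambda^3},\tag{1}$$
choose a pair with $T$ as large as possible. Replace $x$ by $x+y/B$.

The feasible set of (1) is compact and contains $(0,0)$, so the choice in Step 3 exists. The numbers $u_a$ stay fixed during Step 3, while the sets $S_a(x)$ are updated. By Lemma 3.2, the algorithm knows every quantity that it uses.

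**Lemma 4.3.** *A contraction increases $|x|$ by at most $4B$. At the end of Step 1, $g_i(x)\le|Q|$ for every voter $i$.*

*Proof.* The potential $\Psi(x)=\sum_{j\in Q}\lambda^{-j}\Phi_{T_j}(x)$ is nonnegative and starts at no more than $B|Q|$. Suppose that Step 1 increments voter $i$ and produces the vector $x'$. Each $a$ with $i\in S_a(x')$ has had $F_a$ increased by exactly $1$. Hence $\Psi$ has dropped by at least $g_i(x')$. This exceeds $|Q|$ unless the increment was the last one for voter $i$. Step 1 therefore makes at most $B+n$ increments.

Step 2 adds $n$ and Step 3 adds at most $B$, for a total of at most $2B+2n\le4B$. The second claim holds because each $g_i$ is nonincreasing in $x$. ∎

Call a contraction *quiet* if $R(x)$ decreases by at most $B/\lambda^3$ during it. The algorithm does not know which contractions are quiet.

**Lemma 4.4.** *If $B$ is sufficient, then the heights $x$ at the end of a quiet contraction satisfy*
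$$\sum_{j\in Q}\lambda^{-j}\,\Phi_{\min\{T_j,L^*\}}(x)\le\frac{B|Q|}{\lambda^3}.$$

*Proof.* Let $x^1$ be the heights after Step 1 and $x^2$ the final heights. Split the part of the benchmark above $x^1$ into
$$y^*=(z-x^2)_+\qquad\text{and}\qquad v=(z-x^1)_+-y^*.$$
Both vectors are nonnegative. We have $|y^*|\le B$ and $|v|=R(x^1)-R(x^2)\le B/\lambda^3$.

We first show that $(L^*,y^*)$ satisfies (1) in every repetition of Step 3. For every voter $i$ and every real $\ell$,
$$\min\{\ell,z_i\}\le\min\{\ell,x^1_i\}+v_i\,\mathbf 1[\ell>x^1_i]+y^*_i\,\mathbf 1[\ell>x^2_i].$$
Indeed, the right side equals $\ell$ if $\ell\le x_i^1$. It equals $\max\{x^1_i,\min\{z_i,x^2_i\}\}$ if $x^1_i<\ell\le x^2_i$, and it equals $\max\{x^1_i,z_i\}$ if $\ell>x^2_i$. Taking $\ell=\ell_i(a)$ and summing over $i$ gives
$$L^*\le F_a(z)\le u_a+v(S_a(x^1))+y^*(S_a(x^2)).$$

During Step 3 we have $x\le x^2$, so $S_a(x)\supseteq S_a(x^2)$. The number $t_a=u_a+y^*(S_a(x))$ therefore satisfies both $t_a\ge u_a$ and $t_a\ge L^*-v(S_a(x^1))$. In $\psi_{L^*}(t_a)$, the terms with $T_j\le u_a$ vanish, and each other term is at most $\lambda^{-j}v(S_a(x^1))$. By Lemma 4.3,
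$$\sum_a\psi_{L^*}(t_a)\le\sum_a\omega(u_a)\,v(S_a(x^1))=\sum_iv_i\,g_i(x^1)\le\frac{B|Q|}{\lambda^3}.$$
So $(L^*,y^*)$ is feasible, and every repetition chooses some $T\ge L^*$.

Let $y^\tau$ be the vector chosen in repetition $\tau$, and let $S^\tau_a$ be the set $S_a(x)$ used to choose it. Since $\psi_T$ is nondecreasing in $T$,
$$\sum_a\psi_{L^*}\bigl(u_a+y^\tau(S^\tau_a)\bigr)\le\frac{B|Q|}{\lambda^3}\qquad\text{for }\tau=1,\dots,B.\tag{2}$$

Now follow $F_a(x-\mathbf 1)$ through Step 3, where $\mathbf 1$ is the all-ones vector. It starts at $u_a$. In repetition $\tau$, each $i\in S^\tau_a$ has $\ell_i(a)>x_i\ge x_i-1+y^\tau_i/B$. Hence $F_a(x-\mathbf 1)$ grows by at least $y^\tau(S^\tau_a)/B$, and
$$F_a(x^2)\ge F_a(x^2-\mathbf 1)\ge\frac1B\sum_{\tau=1}^B\bigl(u_a+y^\tau(S^\tau_a)\bigr).$$
The function $\psi_{L^*}$ is convex and nonincreasing. Jensen's inequality and (2) therefore give $\sum_a\psi_{L^*}(F_a(x^2))\le B|Q|/\lambda^3$, which is the claim. ∎

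Define the *level* of $x$ as the least integer $j\ge0$ with $\Phi_{L^*}(x)\le B\lambda^j$. The level never increases. If $B$ is sufficient, the level is at most $J$, because $\Phi_{L^*}(x)\le mB$. Lemma 4.4 lowers the level when $Q$ is small and contains it. We use a first contraction to find such a set $Q$.

**Construction 4.5 (Phase).** For each $j\in[J]$, let $T_j$ be the largest $T\in[0,B]$ with $\Phi_T(x)\le B\lambda^j$. These thresholds stay fixed for the phase.

1. *Screening.* Run a contraction with $Q=[J]$. Call $j$ *stuck* if $\Phi_{T_j}(x)>B\lambda^{j-1}$ afterward.
2. *Selection.* Let $Q$ consist of the $\lambda^2$ smallest stuck indices, or all of them if there are fewer. If $Q\neq\varnothing$, run a contraction with $Q$.

The second contraction has a valid input because deficits never increase.

**Lemma 4.6.** *Suppose that $B$ is sufficient, that a phase starts at level $j^*\ge1$, and that its contractions are quiet. Then it ends at a level below $j^*$.*

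*Proof.* By the definition of the level, $T_{j^*}\ge L^*$, and $T_j<L^*$ for all $j<j^*$. If $j^*$ is not stuck, then $\Phi_{L^*}(x)\le\Phi_{T_{j^*}}(x)\le B\lambda^{j^*-1}$ after screening, and we are done.

Suppose that $j^*$ is stuck, and apply Lemma 4.4 to the screening contraction. Each stuck $j<j^*$ contributes more than $B/\lambda$ to the left side. Since $J\le\lceil\log_2m\rceil\le\lambda^4$, the right side is at most $B\lambda$. Fewer than $\lambda^2$ stuck indices therefore lie below $j^*$, so the selection step includes $j^*$ in $Q$.

Now apply Lemma 4.4 to the selection contraction and keep only the term for $j^*$. This gives $\lambda^{-j^*}\Phi_{L^*}(x)\le B\lambda^2/\lambda^3$, as required. ∎

*Proof of Theorem 4.1.* Start from $x=0$. For $B=n,2n,4n,\dots$, do the following until $x$ is decisive.

1. Run $J+\lambda^3$ phases.
2. Let $T_0$ be the largest $T\in[0,B]$ with $\Phi_T(x)\le B$. For each voter $i$ in turn, increase $x_i$ by $1$ as long as some candidate $a$ has $F_a(x)<T_0$ and $i\in S_a(x)$.

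In the second step, every increment except the last for each voter lowers $\Phi_{T_0}$ by at least $1$. That step therefore adds at most $B+n\le2B$ to $|x|$. By Lemma 4.3, the budget $B$ adds at most $(8(J+\lambda^3)+2)B$ in total.

We claim that a sufficient budget ends with a decisive vector. Since $0\le R(x)\le B$, fewer than $\lambda^3$ of its contractions fail to be quiet. At least $J$ phases thus have only quiet contractions, and by Lemma 4.6 the level reaches $0$. Hence $T_0\ge L^*$. After the second step, each candidate $a$ has either $F_a(x)\ge T_0\ge L^*$ or $S_a(x)=\varnothing$. In the latter case $F_a(x)=L(a)\ge L^*$ as well.

Since $n\le2\,\mathrm{OPT}$, the first sufficient budget is at most $4\,\mathrm{OPT}$, so the budgets used sum to at most $8\,\mathrm{OPT}$. By Lemma 3.2, the algorithm obtains a certificate with at most
$$\rho\,(n+|x|)\le\rho\,\bigl(64(J+\lambda^3)+18\bigr)\,\mathrm{OPT}$$
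queries. ∎

## 5 Lower Bound For Borda Count

**Theorem 5.1.** *Let $r\ge4$ be an integer and $m\ge r^{6r}$. Every algorithm for Borda count with $m$ candidates has competitive ratio at least $(r-2)/64$. In particular, the optimal ratio is $\Omega(\log m/\log\log m)$.*

Under Borda count, the loss of a candidate at a voter is the number of candidates ranked above her. Our profile has a winner $w$, a set of *contenders* that are expensive to rule out, and many *fillers* that take up positions. A voter *holds* a contender if she initially plans to rank that contender below all the fillers.

For each $p\in[r]^r$ there is a team of voters. The adversary chooses a team $p^*$ one coordinate at a time, always avoiding the teams that have received many queries. After each choice, some discarded voters *release* contenders by moving them up, so that further queries to these voters are of little use. A short certificate queries team $p^*$ and pays a small amount for each round of releases. The algorithm pays a constant fraction of this certificate's cost in every round.

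Shah and Yu [2026] prove an $\Omega(\sqrt m)$ lower bound for one particular algorithm. For arbitrary algorithms, the previous lower bound was their constant $3$.

### 5.1 Proof of Theorem 5.1

The algorithm can cheaply rule out a small fraction of the contenders in each round. To keep the remaining ones spread out, we use expanders. The following lemma is a standard probabilistic construction in the manner of Pinsker [1973], and is proved in Appendix A. Let $C_j=\{0,1\}^j$.

**Lemma 5.2.** *For each $j\ge1$, one can assign to every $u\in C_j$ a set $\Gamma_j(u)\subseteq C_{j+1}$ of size at most $13$ such that $|\bigcup_{u\in Z}\Gamma_j(u)|\ge|C_{j+1}|/2$ for every $Z\subseteq C_j$ with $|Z|\ge|C_j|/4$.*

A *contender* is a pair $(b,u)$ with $b\in[r]^r$ and $u=(u_1,\dots,u_r)$, where $u_j\in C_j$ and $u_{j+1}\in\Gamma_j(u_j)$. Their number is $K\le(13r)^r$.

A *main voter* is a triple $(p,e,\sigma)\in[r]^r\times[r]\times\{0,1\}^r$. She *holds* $(b,u)$ if $p\ne b$ and, for the first index $j$ with $p_j\ne b_j$,
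$$e=b_j\qquad\text{and}\qquad\sigma\text{ begins with }u_j.$$
There are also two *auxiliary voters*, so $n=r^{r+1}2^r+2$. Set
$$\theta=4nK,\qquad\theta_j=2^{r-j}\theta,\qquad\Lambda=\sum_{j=1}^r\theta_j<2^r\theta,\qquad U=r2^r\theta.$$
We have $U\le8r^2(52r^2)^r$, and so $1+K+U\le2U\le r^{6r}\le m$. All candidates other than $w$ and the contenders are fillers. There are at least $U$ of them, and we fix an order on them.

The initial rankings are as follows. Orders within groups of contenders are arbitrary.

1. The first auxiliary voter ranks $w$, then the contenders, then the fillers.
2. The second auxiliary voter ranks the contenders and then the fillers in reverse order, with $w$ inserted in position $\Lambda>K$.
3. A main voter ranks $w$, then the contenders she does not hold, then the fillers, then the contenders she holds.

The adversary changes each main voter $v$ at most once, by *releasing* some of her held contenders at a depth $h_v$. This moves them so that exactly $h_v$ fillers precede them, keeping them below the contenders she does not hold. In all cases $L(w)=\Lambda-1$.

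Let $f_v$ be the number of fillers that $v$ has revealed so far. The adversary plays rounds $j=1,\dots,r$. At the start of round $j$ it has fixed $p^*_1,\dots,p^*_{j-1}$. Let $W_j$ be the set of main voters whose $p$ begins with these values. Round $j$ proceeds as follows.

1. Answer queries according to the current rankings until $f(W_j)=U/16$.
2. Choose $p^*_j\in[r]$ so that
$$f(\{v\in W_j:p_j=p^*_j\})+f(\{v\in W_j:e=p^*_j\})\le\frac U{8r}.\tag{3}$$
Such a choice exists because the left sides for the $r$ choices sum to $2f(W_j)$.
3. For each $u\in C_j$, let
$$V_j(u)=\{(p,e,\sigma)\in W_j:\ p_j\ne p^*_j,\ e=p^*_j,\ \sigma\text{ begins with }u\}.$$
Call $u$ *light* if $f(V_j(u))<\theta_j/2$ at this moment. Choose integers $h_v\ge f_v$ for $v\in V_j(u)$ with
$$h(V_j(u))=\max\{\theta_j,f(V_j(u))\}.$$
Each $v\in V_j(u)$ releases, at depth $h_v$, all contenders $(b,u')$ such that $b$ begins with $p^*_1,\dots,p^*_j$ and $u'_j=u$.

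The sets $V_j(u)$ are nonempty and pairwise disjoint over all pairs $(j,u)$, and their voters hold the contenders that they release. At the time of a release we have $f_v\le h_v<U$, so the release does not contradict any earlier answer. By (3), each round starts with $f(W_j)<U/16$.

If the algorithm stops before round $r$ ends, the adversary completes the rounds by making queries itself. The final rankings form the true profile, and they agree with all answers given.

#### The true profile has a certificate of size at most $4U$

For each set $V_j(u)$, choose integers $0\le h'_v\le h_v$ with $h'(V_j(u))=\theta_j$. Reveal the following prefixes:

- $\Lambda$ positions of each auxiliary voter;
- $2\theta$ positions of each of the $r2^r$ main voters with $p=p^*$;
- $h'_v+1$ positions of each voter $v$ in some $V_j(u)$;
- one position of every other voter.

Their total length is at most
$$n+2\Lambda+2U+\sum_{j=1}^r2^j\theta_j=n+2\Lambda+3U\le4U.$$
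These prefixes reveal $w$ at every voter, so $w$ has loss $\Lambda-1$ in every extension. We show that every other candidate has loss at least $\Lambda$ in every extension.

There are at least $U\ge2\Lambda$ fillers, and the auxiliary voters list them in opposite orders. Each filler is therefore unrevealed by at least one auxiliary voter, where her loss is at least $\Lambda$.

Consider a contender $(b,u)$. Let $j$ be the first index with $b_j\ne p^*_j$, or let $j=r+1$ if $b=p^*$. For each $i<j$, every $v\in V_i(u_i)$ ranks her below $w$ and $h_v$ fillers. She is unrevealed at these voters, so they contribute at least $h'(V_i(u_i))=\theta_i$ to her loss. If $j=r+1$, this already gives $\Lambda$.

If $j\le r$, she is also held by the $2^{r-j}$ voters $(p^*,b_j,\sigma)$ for which $\sigma$ begins with $u_j$. These voters never release anyone, so they contribute at least
$$2^{r-j}\cdot2\theta=2\theta_j>\sum_{i\ge j}\theta_i.$$
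Her loss is again at least $\Lambda$. Thus $w$ is the unique winner in every extension, and $\mathrm{OPT}\le4U$.

#### The algorithm cannot stop before the last round ends

By (3), the number of strings in $C_j$ that are not light is at most
$$\frac{U/(8r)}{\theta_j/2}=\frac{|C_j|}4.$$
Let $Z_1$ be the set of light strings in $C_1$. Let $Z_{j+1}$ be the set of light strings in $\bigcup_{u\in Z_j}\Gamma_j(u)$. By Lemma 5.2 and induction, $|Z_j|\ge|C_j|/4$ for every $j$. In particular $Z_r\ne\varnothing$, so there is a contender $a=(p^*,u)$ for which every $u_j$ is light.

The voters who hold $a$ are exactly those in $V_1(u_1),\dots,V_r(u_r)$. All other voters rank $a$ above every filler. Modify the true profile by letting each $v\in V_r(u_r)$ release at depth $f_v$ instead of $h_v$, where $f_v$ is taken at the end of round $r$. The modified profile agrees with all answers given up to that time.

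In this profile, the number of fillers above $a$, summed over $V_j(u_j)$, is $\theta_j$ for $j<r$ and less than $\theta/2$ for $j=r$. Each voter ranks at most $K$ non-fillers above $a$. The loss of $a$ is therefore at most
$$\Lambda-\frac\theta2+nK=\Lambda-nK<\Lambda-1.$$
So $w$ is not a winner of the modified profile, and the answers given through round $r$ do not form a certificate.

#### Every round is expensive

By the preceding argument, all queries in the $r$ rounds are made by the algorithm. By (3), $f(W_j)\le U/(8r)$ at the start of round $j$, and it equals $U/16$ at the end. The algorithm thus makes at least
$$r\left(\frac U{16}-\frac U{8r}\right)=\frac{(r-2)U}{16}$$
queries. Dividing by $\mathrm{OPT}\le4U$ gives the ratio $(r-2)/64$. The largest $r$ with $r^{6r}\le m$ is $\Theta(\log m/\log\log m)$, which completes the proof. ∎

## 6 Doubling And Convex Scoring Rules

This section gives a simpler algorithm, and a class of rules for which the dependence on the stretch is necessary.

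### 6.1 The Doubling Algorithm

The following algorithm repeatedly takes the candidate who currently looks best, and doubles the height of every voter at whom her loss exceeds that height. Its constants are small, and it also improves on Theorem 4.1 when $\rho$ is close to $m$.

**Theorem 6.1.** *Every positional scoring rule with stretch $\rho$ admits an algorithm with competitive ratio at most $\rho\,(2H+4)$, where $H=\lceil\log_2(m/\rho)\rceil$.*

*Proof.* Start with all heights equal to $1$. While $x$ is not decisive, choose a candidate $a$ that minimizes $F_a(x)$, and double $x_i$ for every $i\in S=S_a(x)$. Once a voter has been doubled $H$ times, read her entire ranking and treat her height as infinite.

In each iteration $F_a(x)<L^*$, so $S\ne\varnothing$ and
$$\sum_{i\notin S}\ell_i(a)+x(S)=F_a(x)<L^*\le F_a(z)\le\sum_{i\notin S}\ell_i(a)+z(S).$$
Hence $x(S)\le z(S)$. Each voter belongs to $S$ in at most $H$ iterations, so the algorithm terminates.

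Let $\bar x_i$ be $2$ raised to the number of times voter $i$ was doubled. Summing $x(S)\le z(S)$ over the iterations gives $|\bar x|\le n+H|z|$. Voter $i$ receives at most $\rho(1+\bar x_i)$ queries. This follows from Lemma 3.2, or from $m\le\rho2^H$ if she was read in full. By Lemma 3.3, the total is at most $\rho(2n+H|z|)\le\rho(2H+4)\,\mathrm{OPT}$. ∎

### 6.2 Convex Scoring Rules

A rule is *convex* if its gaps $s_j-s_{j+1}$ are nonincreasing. Examples include plurality, Borda count, truncated Borda count, and the harmonic rule $s_j=1/j$.

**Theorem 6.2.** *For a convex rule with stretch $\rho$, every algorithm has competitive ratio at least $\rho/2$.*

*Proof.* Convexity gives $c(1)=1$, and the increments of $c$ are nonincreasing. The quantity $(1+c(d-1))/d$ is the average of $1$ and the first $d-1$ increments, so it is nonincreasing in $d$. Hence $\rho=k/(1+c(k-1))$. The claim is trivial if $k=1$, so assume $k\ge2$.

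Let $q=\lceil1/(c(k)-c(k-1))\rceil$, take a large integer $N$, and let $N'=\lfloor Nc(k)\rfloor$. There are $N'$ voters who rank a candidate $w$ first and a candidate $a$ second. Another $N$ voters rank $a$ first. Of these, $q$ *special* voters rank $w$ in position $k$, and the rest rank $w$ in position $k+1$. The $N$ voters agree on their first $k-1$ positions. The adversary makes the first $N-q$ of them to receive a $k$-th query non-special, completing this choice arbitrarily if the algorithm stops sooner.

Reveal $k$ positions of each special voter and one position of everyone else. In every extension, $w$ has loss at most $Nc(k)-1<N'$, and every other candidate has loss at least $N'$. So $w$ is the unique winner, and $\mathrm{OPT}\le N+N'+qk$.

Until a special voter receives her $k$-th query, the answers agree with the profile that has no special voters. In that profile $L(a)=N'\le L(w)$, so $w$ is not the unique winner. The algorithm therefore makes at least $(N-q)k$ queries. As $N\to\infty$, the resulting bound on the ratio tends to
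$$\frac k{1+c(k)}\ge\frac k{2+c(k-1)}\ge\frac\rho2.\qquad∎$$

By Theorems 6.1 and 6.2, a family of convex rules has competitive ratio $o(m)$ if and only if $\rho=o(m)$. For the harmonic rule, $k=m-1$ and $c(d)=2d/(d+1)<2$. Thus $\rho\ge(m-1)/3$, and the optimal ratio is $\Theta(m)$.

## A Omitted Proofs

### A.1 Proofs Omitted From Section 3

*Proof of Lemma 3.2.* Let $d$ be the number of answers given by voter $i$. Then $1\le d\le k$ and $c(d-1)\le x_i$, so
$$d\le\rho(1+c(d-1))\le\rho(1+x_i).$$
The losses of her revealed candidates are known. If $c(d)>x_i$, every unrevealed candidate has loss above $x_i$. If $d=k$, every unrevealed candidate has loss exactly $c(k)$. In either case we know $\min\{\ell_i(a),x_i\}$, and whether $\ell_i(a)>x_i$, for every $a$.

Let $A$ be the set of candidates that minimize $F_a(x)$ and have $S_a(x)=\varnothing$. The answers determine $A$. If $a\in A$, then $\min_bF_b(x)=L(a)\ge L^*$, so $x$ is decisive. Conversely, suppose that $x$ is decisive. Every winner $w$ then has $L^*\le F_w(x)\le L(w)=L^*$, so $w\in A$ and $\min_bF_b(x)=L^*$. Every $a\in A$ has $L(a)=F_a(x)=L^*$ and is a winner.

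Thus $x$ is decisive exactly when $A\neq\varnothing$, and in that case $A$ is the set of winners. The same argument applies to every profile that extends the answers. ∎

*Proof of Lemma 3.3.* Fix a winner $w$ and an optimal certificate with prefix lengths $d_i$. We have $d_i\le m-1$, since a voter's last answer is implied by her earlier ones.

Fix $a\ne w$. Extend the certificate by placing $a$ in the first free position wherever $a$ is unrevealed, and $w$ in the last position wherever $w$ is unrevealed. Write $L'$ for total loss in this extension. Since $w$ remains a winner,
$$\sum_i\min\{\ell_i(a),c(d_i)\}=L'(a)\ge L'(w)\ge L^*.\tag{4}$$

Each voter with $d_i=0$ contributes $c(m-1)>0$ to $L'(w)-L'(a)$, and each other voter contributes at least $-c(m-1)$. At least half of the voters therefore have $d_i\ge1$, so $n\le2\,\mathrm{OPT}$. Inequality (4) also gives $L^*\le\sum_ic(d_i)\le\mathrm{OPT}$.

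Finally, set $z_i=\max\{c(d_i),\ell_i(w)\}$. Then $F_w(z)=L^*$, and (4) gives $F_a(z)\ge L^*$ for every $a\ne w$. So $z$ is decisive, and $|z|\le\mathrm{OPT}+L^*\le2\,\mathrm{OPT}$. ∎

### A.2 Proof Omitted From Section 5

*Proof of Lemma 5.2.* Let $N=|C_j|$, so that $|C_{j+1}|=2N$. Form each $\Gamma_j(u)$ from $13$ independent uniform samples of $C_{j+1}$. Fix $Z\subseteq C_j$ with $|Z|\ge N/4$ and $Y\subseteq C_{j+1}$ with $|Y|<N$. The probability that all samples for $Z$ fall in $Y$ is at most $2^{-13N/4}$. There are at most $2^{3N}$ such pairs $(Z,Y)$, so with positive probability this happens for none of them. ∎
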